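\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{kor*}{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\bU}{\mathbb U}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\im}{\operatorname{im}}

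\begin{document}
\title{Gluing Subcomplexes in Curved BGG--Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a quaternionic or quaternionic contact manifold, every BGG sequence
contains two families of subcomplexes, found by \v Cap and Sou\v cek.
We show that these subcomplexes come in pairs, and that two further
differential operators glue each pair into a single complex. This
complex is homotopy equivalent to the Dolbeault or Kohn--Rossi complex
of a natural vector bundle on the twistor space.

In the quaternionic case all glued complexes are elliptic, and we
determine where the symbol sequence of each subcomplex is exact. In
the quaternionic contact case of signature $(p,q)$, the glued
complexes satisfy the Rockland condition precisely in the degrees
different from $2p+1$ and $2q+1$. All results hold for arbitrary
irreducible representations.
\end{abstract}

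\maketitle

\section{Introduction}\label{1}
A parabolic geometry of type $(G,P)$ and a finite dimensional
representation $\bV$ of $G$ determine a sequence of invariant
differential operators, the BGG sequence of \cite{CSS,CD}. In the
presence of curvature this is usually not a complex. \v Cap and
Sou\v cek \cite{CS} discovered that for several important structures
certain parts of it are. For quaternionic and quaternionic contact
structures, the bundles in the sequence form a triangular pattern,
whose rows and columns are complexes for every $\bV$.

Less is known about the analysis of these subcomplexes and about the
meaning of their cohomology. In the quaternionic case, ellipticity is
proved in \cite{CS} for the two subcomplexes along the edges of the
triangle, provided that the highest weight of $\bV$ involves only the
first and the last fundamental weight. That paper makes no such
statement for interior subcomplexes, for general $\bV$, or for
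quaternionic contact structures. Here we treat all these cases.

The main point is that the subcomplexes should be studied in pairs.
Theorem \ref{3.3} shows that each column can be glued to a row by two
additional differential operators. The resulting complex is homotopy
equivalent to the $\bar\partial$--complex of a natural vector bundle
on the twistor space. Hence, outside of two positions next to the
junction, the cohomology of each subcomplex is a twistor cohomology
group. This works in the smooth category, and in the same way for both
types of geometries.

For quaternionic manifolds, including half--flat conformal
four--manifolds, we prove in Theorem \ref{4.2} that all glued
complexes are elliptic. In particular, the two edge complexes are
elliptic for every $\bV$. No other row or column is elliptic, and we
list the places at which exactness of the symbol sequence fails. We
also obtain a Poincar\'e lemma for the glued complexes.

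For quaternionic contact structures, ellipticity has to be replaced by
the Rockland condition. Theorem \ref{4.3} shows that in signature
$(p,q)$ it holds for the glued complexes if and only if the degree
differs from $2p+1$ and $2q+1$. In all these degrees the cohomology of
a compact manifold is finite dimensional. This applies in particular
to the second cohomology of the deformation complex of \cite{Cdef}.

Several special cases were known. Salamon's elliptic complexes
\cite{Salamon} of regular infinitesimal character are edge complexes.
Baston \cite{Baston} obtained the complexes along one edge for
arbitrary $\bV$ from the Penrose transform, and he studied their local
exactness and their index. So for the edges of the quaternionic
diagram our results overlap with his. For trivial $\bV$, Widdows
\cite{Widdows} located the failure of ellipticity in the
$Sp(1)$--decomposition of the de Rham complex of a quaternionic
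manifold. For trivial $\bV$ in dimension four, the relevant twistor
cohomology was studied by Eastwood and Singer \cite{ES}. On the
homogeneous model, a row and a column occur together in the spectral
sequence of the Penrose transform \cite{BE}, and relative BGG
sequences \cite{CSrel} provide a curved version of the first step of
that transform. Dave and Haller \cite{DH} proved the Rockland
condition for full BGG sequences, but this property does not pass to
subcomplexes. To our knowledge, the gluing theorem on curved
manifolds, the results on interior subcomplexes for general $\bV$, and
the quaternionic contact results are new. We do not consider singular
infinitesimal character (see \cite{Baston,PS,Wang}), nor the split
real forms and the CR structures which also occur in \cite{CS}.

The proofs use a filtration of tractor valued forms on the twistor
space. It is modeled on the Hodge filtration of forms with values in a
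variation of Hodge structure, see \cite{Zucker}. We compare its graded
pieces to forms on the base by pullback and by integration over the
fibers. We then reduce them by homological perturbation, the mechanism
which also underlies \cite{CD}.

\section{Background}\label{2}
This section fixes the notation and collects the known facts that we
need. Our general reference for parabolic geometries is \cite{book}.

\subsection{The geometries}\label{2.1}
Let $N\geq4$ be even, and view $\bT=\mathbb H^{N/2}$ as $\bC^N$. We
consider two cases.

\smallskip\noindent
(A) $G=SL(N/2,\mathbb H)$, and $P$ is the stabilizer of a quaternionic
line $\bE\subset\bT$. We put $\bF=\bT/\bE$ and $n=N-2$. Regular normal
geometries of type $(G,P)$ correspond to almost quaternionic
structures in real dimension $2n$, which for $n=2$ are conformal
structures.

\smallskip\noindent
(C) $G=Sp(p+1,q+1)$ with $p+q=N/2-2\geq1$, and $P$ is the stabilizer
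of an isotropic quaternionic line $\bE$. We put $\bF=\bE^\perp/\bE$.
The geometries are the quaternionic contact structures of signature
$(p,q)$ in dimension $2N-5$.

\smallskip
Throughout, $\bV$ is a complex irreducible representation of $G$. If
$-1$ acts trivially on $\bV$, one may replace $G$ by $G/\{\pm1\}$, so
that no lift of the structure group is needed. We write $(\cG\to
M,\om)$ for the Cartan geometry, $VM$ for the tractor bundle, and
$d^\nabla$ for the covariant exterior derivative of the tractor
connection.

All Lie algebras and differential forms are complexified. Thus $\g$ is
$\mathfrak{sl}(\bT)$ or $\mathfrak{sp}(\bT)$. In the grading defined by
$\p$ we have $\g_1=\bE\otimes\bF^*$, and $\g_2=S^2\bE$ in case (C). We
identify $\p_+$ with $\g_-^*$. The Levi subgroup is $G_0=Sp(1)\times
G_0'$, where $G_0'$ acts on $\bE$ by positive scalars. The eigenvalues
of the grading element $\mathsf X$ are called \emph{homogeneities}.

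Fix a complex line $\ell_0\subset\bE$ and let $Q\subset G^{\bC}$ be its
stabilizer. The grading element of $\q$ is $\mathsf Y=\frac12(\mathsf
X+H)$, where $H\in\mathfrak{sl}(\bE)$ acts by $1$ on $\ell_0$ and by
$-1$ on $j\ell_0$. The eigenvalues of $\mathsf Y$ are called
\emph{levels}. So $\q$ is the part of $\g$ of non--negative level, and
we write $\q_-$ for the part of negative level. Note that
$\p_+\subset\q$.

\subsection{The BGG diagram}\label{2.2}
Let $-\lambda$ be the lowest weight of $\bV$, and let $\rho$ be half
the sum of the positive roots. Denote by $x_0>\dots>x_{N-1}$ the
standard coordinates of $\lambda+\rho$. In case (A) coordinates are
normalized to have sum zero. In case (C) the list is extended by
$x_{N-1-a}=-x_a$. With $\rho_1$ the first coordinate of $\rho$, put
$m_a=\rho_1-x_a$, so that $m_0<\dots<m_{N-1}$.

By Kostant's theorem \cite{Kostant}, $\bB:=H_*(\p_+,\bV)\cong
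H^*(\g_-,\bV)$ is the direct sum of the irreducible $G_0$--modules with
lowest weights $\rho-w(\lambda+\rho)$, where $w$ runs through the Hasse
diagram of $\p$. The component belonging to $w$ has degree $|w|$. It
is determined by the first two coordinates $(x_a,x_b)$ of
$w(\lambda+\rho)$, and we denote it by $\bB_{\{a,b\}}$. All pairs $a<b$
occur, except for those with $a+b=N-1$ in case (C). The degree is
$a+b-1$, except that it is $a+b-2$ in case (C) if $a+b>N-1$. From the
lowest weight we read off that for $a<b$
\begin{equation}\label{levels}
\bB_{\{a,b\}}\text{ has levels }m_a,m_a+1,\dots,m_b-1
\text{ and homogeneity }m_a+m_b-1.
\end{equation}
Kostant's theorem for $\q$ shows that $\bW_r:=H^r(\q_-,\bV)$ is
irreducible for $r=0,\dots,N-1$, and that it has level $m_r$.

Now fix $r$. Let $s_0<\dots<s_k$ be those $s$ for which the pair
$\{r,s\}$ occurs, so $k=N-2$ in case (A) and $k=N-3$ in case (C). Let
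$c$ be the number of $j$ with $s_j<r$. Write $\cB_j$ for the bundle
induced by $\bB_{\{r,s_j\}}$, and put $\cB_j=0$ for other values of
$j$. In the BGG sequence, $\cB_j$ has degree $r+j-1$ for $j<c$ and
degree $r+j$ for $j\geq c$. Its homogeneity increases strictly with
$j$. The components of the BGG operators give the \emph{column} and the
\emph{row}
$$
K_r:\ \Ga(\cB_0)\to\dots\to\Ga(\cB_{c-1}),\qquad
R_r:\ \Ga(\cB_c)\to\dots\to\Ga(\cB_k).
$$
These are the subcomplexes of \cite[Theorems 3.5 and 3.10]{CS}. In
case (A), the bundle $\mathcal H_{i,j}$ of that paper belongs to the
pair $\{i,j+1\}$. We grade $K_r$ and $R_r$ by putting $\cB_j$ in degree
$j+1$ for $j<c$ and in degree $j$ for $j\geq c$. Since $K_0$ and
$R_{N-1}$ are zero, the edge complexes $R_0$ and $K_{N-1}$ have no
partner.

\subsection{The curvature}\label{2.3}
From now on we assume, as in \cite{CS}, that the harmonic curvature has
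values in the component $\bB_{\{1,2\}}$ of $H_2(\p_+,\g)$. In case (A)
this says that $M$ is quaternionic if $n>2$, and that one half of the
Weyl curvature vanishes if $n=2$. In case (C) it says that $M$ is
torsion free, which is automatic unless $\dim M=7$.

Under this assumption the Cartan curvature $\kappa$ has values in the
$P$--submodule of $\La^2\p_+\otimes\g$ generated by the harmonic copy of
$\bB_{\{1,2\}}$, see \cite[Corollary 3.2]{Ctw} and the proof of
\cite[Theorem 3.1]{CS}. Kostant's lowest weight vector of this copy is
$e_{\alpha_2}\wedge e_{\alpha_1+\alpha_2}\otimes e_{-\beta}$, where
$\beta$ is the highest root of $\mathfrak{sl}(\bF)$, respectively
$\mathfrak{sp}(\bF)$. So the copy lies in $(\La^2\bE\otimes
S^2\bF^*)\otimes\mathfrak n$, where $\mathfrak n\subset\p\cap\q$ is the
annihilator of $\bE$ in $\g$. The first factor has level one, $\p_+$
has non--negative levels, and $\mathfrak n$ is $P$--invariant. Hence
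\begin{equation}\label{curv}
\kappa\text{ has values in }(\La^2\p_+)^{\geq1}\otimes\mathfrak n,
\end{equation}
where the superscript refers to the level. This is all we will use
about the curvature.

\subsection{Homological perturbation}\label{2.4}
Let $A$ be a graded vector space with a second grading, called
homogeneity, which takes finitely many values. Let $d_0$ be a
differential on $A$ which preserves homogeneity, and let $B$ be its
cohomology. A \emph{contraction} consists of homogeneity preserving
maps $\iota:B\to A$, $\varpi:A\to B$ and $h:A\to A$ of degrees $0$, $0$
and $-1$. Here $\iota$ chooses representative cocycles, $\varpi$ sends
cocycles to their classes, and
$$
d_0h+hd_0=1-\iota\varpi,\qquad h\iota=0,\qquad\varpi h=0,\qquad h^2=0.
$$
Suppose that $d=d_0+d_+$, where $d_+$ has degree one and strictly
raises homogeneity. Using finite geometric series, define
\begin{equation}\label{hpl}
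I=(1+hd_+)^{-1}\iota,\qquad\Pi=\varpi(1+d_+h)^{-1},\qquad D=\varpi d_+I.
\end{equation}
We call $(B,D)$ the \emph{reduction} of $(A,d)$. The perturbation lemma
\cite{Crainic} states that if $d^2=0$, then $D^2=0$, the maps $I$ and
$\Pi$ are chain maps, $\Pi I=1$, and $1-I\Pi=dh'+h'd$ for
$h'=(1+hd_+)^{-1}h$.

The BGG operators are of the form \eqref{hpl}. To see this, fix a Weyl
structure, i.e.\ a $G_0$--equivariant section of
$\cG\to\cG_0=\cG/P_+$. These always exist, see \cite[5.1.1]{book}. The
pullback of $\om$ is $\theta+\gamma+\mathsf P$, with summands in $\g_-$,
$\g_0$ and $\p_+$, and $\mathsf P$ is horizontal. Give homogeneity $i$
to the components of $\theta$ in $\g_{-i}$, and homogeneity zero to the
components of $\gamma$. Modulo terms of higher homogeneity, the
structure equation reads
\begin{equation}\label{weyl}
d\theta\equiv-\tfrac12[\theta,\theta]-[\gamma,\theta],\qquad
d\gamma\equiv-\tfrac12[\gamma,\gamma].
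\end{equation}
Thus $\Om^*(M,VM)$ is the space of sections of
$\cG_0\times_{G_0}(\La^*\p_+\otimes\bV)$, and $d^\nabla=\partial+d_+$,
where $\partial$ is the Lie algebra differential of $\g_-$ and $d_+$
raises homogeneity.

Kostant's decomposition
$\La^*\p_+\otimes\bV=\im\partial\oplus\bB\oplus\im\partial^*$ gives a
$G_0$--equivariant contraction with $\ker h=\ker\partial^*$ and $\im
h=\im\partial^*$. From $I=\iota-hd_+I$ and $h\partial h=h$ we get
$\partial^*I=0$, $\varpi I=1$ and $hd^\nabla I=0$. These properties
characterize the splitting operator, see \cite[Theorem 2.4]{CS}. Hence
$D=\varpi d^\nabla I$ is the BGG operator.

\section{Gluing subcomplexes}\label{3}

\subsection{The twistor space}\label{3.1}
Let $S\subset P$ be the stabilizer of $\ell_0$, so $S\subset Q$. The
twistor space is $Z=\cG/S$, and the fibers of $\pi:Z\to M$ are copies
of $\bP^1=\bP(\bE)$. Inside the complexified tangent bundle
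$\cG\times_S\g/\mathfrak s$ we have the subbundle
$T^{0,1}Z=\cG\times_S\q/\mathfrak s$. Part (1) of the following lemma is
well known, see \cite{Salamon,Biq,Alt}.

Forms on $Z$ with values in $\pi^*VM$ are the $\bV$--valued forms
$\varphi$ on $\cG$ which are horizontal and equivariant for $S$, and
$d^\nabla\varphi=d\varphi+\om\wedge\varphi$. Decompose
$\om=\sum\om^{(i)}$ by levels and put $\om_-=\sum_{i<0}\om^{(i)}$. We
give weight $i$ to the components of $\om^{(-i)}$ for $i>0$, and weight
zero to all other components of $\om$. The weight of a vector in $\bV$
is its level. Let $W^m\subset\Om^*(Z,\pi^*VM)$ be the space of forms
all of whose terms have total weight at least $m$. Since $S\subset Q$,
this is the space of sections of a subbundle. We put
$$
\cD_r=W^{m_r}/W^{m_r+1}.
$$

\begin{lem*}
(1) In case (A), $T^{0,1}Z$ is a complex structure. In case (C), it is
a CR structure of hypersurface type with Levi form of signature
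$(2p+1,2q+1)$. Each representation of the Levi quotient of $Q$ induces
a holomorphic, respectively CR, vector bundle on $Z$. In particular,
$\bW_r$ induces such a bundle $\cW_r$.

\noindent(2) We have $d^\nabla W^m\subset W^m$ and $d^\nabla d^\nabla
W^m\subset W^{m+1}$. Thus $\cD_r$ is a complex.

\noindent(3) The complex $\cD_r$ is the direct sum of
$(\Om^{0,*}(Z,\cW_r),\bar\partial)$, with degrees raised by $r$, and a
contractible complex. The decomposition and the contracting homotopy
are natural bundle maps.
\end{lem*}
\begin{proof}
By \eqref{curv}, the curvature form $d\om+\frac12[\om,\om]$ has values
in $\q$, and each of its terms contains a component of $\om_-$. For
$i>0$ we therefore get
\begin{equation}\label{struc}
d\om^{(-i)}\equiv-\tfrac12[\om_-,\om_-]^{(-i)}-[\om^{(0)},\om^{(-i)}]
\end{equation}
modulo terms of weight greater than $i$. Likewise,
$d\om^{(0)}+\frac12[\om^{(0)},\om^{(0)}]$ lies in the ideal generated
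by the components of $\om_-$.

(1) By \eqref{struc} this ideal is closed under $d$, so $T^{0,1}Z$ is
involutive. For a representation of the Levi quotient, define
$\bar\partial$ as $d+\om^{(0)}\wedge{}$ modulo the ideal. Its square
vanishes by the statement on $\om^{(0)}$. The model $G/S$ is the orbit
of $\ell_0$ in $\bP(\bT)$. In case (A) this is all of $\bP(\bT)$. In
case (C) it is the quadric of null lines of a Hermitian form of
signature $(2p+2,2q+2)$. The Levi form of $Z$ is determined by $d\om$
modulo $\q+\bar\q$, so it agrees with that of the model.

(2) By \eqref{struc}, $d$ does not lower weights. The term
$\om^{(i)}\wedge\varphi$ has the weight of $\varphi$ for $i\leq0$ and a
higher weight for $i>0$. Finally, $d^\nabla d^\nabla$ is the action of
the curvature form, which raises the weight.

(3) The associated graded space of $W$ consists of the $(0,*)$--forms
with values in the bundle induced by $\La^*\q_-^*\otimes\bV$, on which
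$S$ acts through the Levi quotient of $Q$. The weight is the level in
this representation. The weight preserving terms found above show that
$d^\nabla$ induces $\bar\partial+\partial_{\q}$, where $\partial_\q$ is
the Lie algebra differential of $\q_-$, with the usual sign rule.
Kostant's decomposition for $\q$ is equivariant for the Levi quotient,
and hence it is compatible with $\bar\partial$. It splits the part of
level $m_r$ of $(\La^*\q_-^*\otimes\bV,\partial_\q)$ into $\bW_r$,
sitting in degree $r$, and an equivariantly contractible complex.
\end{proof}

In case (A), for example, $\cW_r=\La^{r,0}T^*Z$ if $\bV$ is trivial, and
$\cW_0=T^{1,0}Z$ if $\bV=\g$.

\subsection{The fibers}\label{3.2}
Let $\bU$ be a completely reducible $G_0$--module with levels in
$m_0+\mathbb Z$. For $\ell=g\ell_0\in\bP^1$ with $g\in G_0$, put
$\bU^{\geq m}_\ell=g\bU^{\geq m}$. We filter $\Om^*(\bP^1,\bU)$ by
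declaring that a form of type $(i,j)$ lies in $W^m$ if its value at
each $\ell$ lies in $\bU_\ell^{\geq m-i}$. The spaces $\bU^{\geq
m}_\ell$ form a holomorphic subbundle of the trivial bundle, and
differentiation lowers the level by at most one. So the exterior
derivative $d_{\bP^1}$ preserves $W$, and we obtain complexes
$\cA_m(\bU)=W^m/W^{m+1}$.

We also need two filtrations of $\bU$ itself. Let $F^m\bU$ be the sum
of the irreducible submodules whose smallest level is at least $m$. Let
$\hat F^m\bU$ be the sum of those whose largest level is at least
$m-1$. We write $\gr_F^m\bU$ and $\gr_{\hat F}^m\bU$ for the graded
pieces. All these constructions are compatible with
$G_0$--homomorphisms.

\begin{lem*}
(1) A constant function lies in $W^m$ if and only if its value lies in
$F^m\bU$. Integration maps the two--forms in $W^m$ onto $\hat F^m\bU$,
and it has a $G_0$--equivariant right inverse.

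\noindent(2) The inclusion of constants and integration induce
isomorphisms
$$
\gr^m_F\bU\cong H^0(\cA_m(\bU)),\qquad H^2(\cA_m(\bU))\cong\gr^m_{\hat
F}\bU,
$$
and $H^1(\cA_m(\bU))=0$. The complex $\cA_m(\bU)$ admits a continuous
$G_0$--equivariant contraction.
\end{lem*}
\begin{proof}
We may assume that $\bU=S^e\bE\otimes\bU'$ is irreducible, where $Sp(1)$
acts trivially on $\bU'$. Its levels are $a,a+1,\dots,b$ with $b-a=e$.

(1) The subspace $\bigcap_\ell\bU^{\geq m}_\ell$ is $G_0$--invariant, so
it is $\bU$ for $a\geq m$ and zero otherwise. If $b<m-1$, then $W^m$
contains no non--zero two--forms. If $b\geq m-1$, send $u\in\bU$ to the
invariant volume form times the orthogonal projection of $u$ to
$\bU^{\geq b}_\ell$, formed in the factor $S^e\bE$. By Schur's lemma, a
multiple of this map is a right inverse of integration.

(2) Let $\cU_m$ be the holomorphic bundle with fibers $\bU^{\geq
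m}_\ell/\bU^{\geq m+1}_\ell$. Then $\cA_m(\bU)$ is the Dolbeault
resolution of the two--term complex $\cU_m\to\La^{1,0}\otimes\cU_{m-1}$,
whose map is induced by the lowering operator of $\mathfrak{sl}(\bE)$.
Unless $m=a$ or $m=b+1$, this map is an isomorphism, and there is no
cohomology.

For $m=a$ only the term $\cU_a=\cO(e)\otimes\bU'$ remains. It has no
$H^1$, and the constants inject into its $H^0$, which has the dimension
of $\bU$. For $m=b+1$ only
$\La^{1,0}\otimes\cU_b=\cO(-e-2)\otimes\bU'$ remains. It has no $H^0$.
Its $H^1$ has the dimension of $\bU$ and surjects onto $\bU$ by (1).

Finally, $\cA_m(\bU)$ is the tensor product of $\bU'$ with an
$Sp(1)$--invariant elliptic complex on $\bP^1$. Hodge theory for
invariant metrics provides the contraction.
\end{proof}

\subsection{The glued complexes}\label{3.3}
We can now state the main result. It uses the grading of $K_r$ and
$R_r$ from \ref{2.2}.

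\begin{thm*}
Let $M$ be a quaternionic or quaternionic contact manifold as in
\ref{2.3}, let $\bV$ be irreducible, and let $0\leq r\leq N-1$. Each
Weyl structure determines a complex $C_r$ of differential operators
$$
\Ga(\cB_0)\to\dots\to\Ga(\cB_{c-2})\to\Ga(\cB_{c-1}\oplus\cB_c)\to
\Ga(\cB_{c+1})\to\dots\to\Ga(\cB_k),
$$
in which $\cB_{c-1}\oplus\cB_c$ has degree $c$, with the following
properties.

\noindent(1) The obvious maps form a short exact sequence of complexes
$$
0\to R_r\to C_r\to K_r\to0.
$$
So apart from components of BGG operators, $C_r$ involves only two
operators $\Ga(\cB_{c-2})\to\Ga(\cB_c)$ and
$\Ga(\cB_{c-1})\to\Ga(\cB_{c+1})$.

\noindent(2) As a complex of sheaves on $M$, $C_r$ is homotopy
equivalent to the direct image of $(\Om^{0,*}(Z,\cW_r),\bar\partial)$.
In particular, for each open subset $U\subset M$ and each $t$,
$$
H^t(C_r|_U)\cong H^{0,t}_{\bar\partial}(\pi^{-1}(U),\cW_r).
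$$

\noindent(3) The complexes obtained from two Weyl structures are
isomorphic. The isomorphism is the identity in degrees $t\neq c$. In
degree $c$ it has the form $(\alpha,\beta)\mapsto(\alpha,\beta+T\alpha)$
for a differential operator $T:\Ga(\cB_{c-1})\to\Ga(\cB_c)$.
\end{thm*}
\begin{proof}
Put $\bU=\La^*\p_+\otimes\bV$. The Weyl structure identifies $Z$ with
$\cG_0\times_{G_0}\bP^1$, and $\gamma$ splits $TZ$. Hence
$\Om^*(Z,\pi^*VM)$ becomes the space of smooth sections of the bundle
over $M$ with fiber $\Om^*(\bP^1,\bU)$. Since $\mathsf P$ has values in
$\p_+\subset\mathfrak s$, the filtrations $W$ of \ref{3.1} and \ref{3.2}
correspond to each other. They are compatible with the grading by the
homogeneity of $\bU$. By \eqref{weyl},
$$
d^\nabla=d_0+d_+,\qquad d_0=d_{\bP^1}+\partial,
$$
with the usual sign rule, where $d_+$ raises homogeneity.

\smallskip\noindent\emph{Step 1: Two complexes on $M$.}
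The pullback $\pi^*$ and the fiber integration $\pi_*$ commute with
$d^\nabla$. In our description they are induced by the inclusion of
constants and by integration over $\bP^1$, so they preserve
homogeneity. The filtrations $F$ and $\hat F$ of $\bU$ induce
filtrations of $\Om^*(M,VM)$. By part (1) of Lemma \ref{3.2} these are
$$
F^m=(\pi^*)^{-1}(W^m),\qquad\hat F^m=\pi_*(W^m).
$$
By part (2) of Lemma \ref{3.1}, $d^\nabla$ preserves both filtrations
and its square raises them. Put $m=m_r$, $\mathcal R=F^m/F^{m+1}$ and
$\mathcal K=\hat F^m/\hat F^{m+1}$. Then $\mathcal R$ and $\mathcal K$
are complexes, and we have chain maps
$$
\mathcal R\overset{\pi^*}{\longrightarrow}\cD_r
\overset{\pi_*}{\longrightarrow}\mathcal K,
$$
the second of which lowers degrees by two.

Both $\partial$ and Kostant's contraction are $G_0$--equivariant, so
they preserve $F$ and $\hat F$. Hence the formula \eqref{hpl} for the
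BGG operator passes to the graded pieces. By \eqref{levels},
\begin{equation}\label{gr}
\gr_F^m\bB=\bigoplus_{b>r}\bB_{\{r,b\}},\qquad
\gr_{\hat F}^m\bB=\bigoplus_{a<r}\bB_{\{a,r\}}.
\end{equation}
So up to the numbering of degrees, $R_r$ is the reduction of $\mathcal
R$ and $K_r$ is the reduction of $\mathcal K$.

\smallskip\noindent\emph{Step 2: The reduction of $\cD_r$.}
The space $\cD_r$ consists of the sections of the bundle with fiber
$\cA_m(\bU)$. Kostant's contraction $(\iota_1,\varpi_1,h_1)$ commutes
with $d_{\bP^1}$ in the graded sense, so it retracts $(\cA_m(\bU),d_0)$
onto $(\cA_m(\bB),d_{\bP^1})$. Let $(\iota_2,\varpi_2,h_2)$ be the
contraction of the latter complex from Lemma \ref{3.2}, chosen
separately on each irreducible component of $\bB$. Then
$$
\iota=\iota_1\iota_2,\qquad\varpi=\varpi_2\varpi_1,\qquad
h=h_1+\iota_1h_2\varpi_1
$$
is a contraction of $(\cA_m(\bU),d_0)$. It is continuous and
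$G_0$--equivariant, so it acts on $\cD_r$ by $C^\infty(M)$--linear maps.

By Lemma \ref{3.2}, the cohomology of $d_0$ is the sum of the two
modules in \eqref{gr}, with the degrees in the second one raised by
two. By \ref{2.2}, this places $\cB_j$ in degree $r+j$ for $j\geq c$ and
in degree $r+j+1$ for $j<c$. We define $C_r$ to be the reduction of
$\cD_r$, with degrees lowered by $r$. For $f\in C^\infty(M)$ the
commutator $[d_+,f]=\pi^*df\wedge{}$ is $C^\infty(M)$--linear. Thus all
maps in \eqref{hpl}, as well as $h'$, are differential operators over
$M$. Now (2) follows from the perturbation lemma and part (3) of Lemma
\ref{3.1}.

\smallskip\noindent\emph{Step 3: Comparison.}
Using the maps $I$ and $\Pi$ of the three reductions, we form the chain
maps
$$
u=\Pi_{\cD}\circ\pi^*\circ I_{\mathcal R}:R_r\to C_r,\qquad
v=\Pi_{\mathcal K}\circ\pi_*\circ I_{\cD}:C_r\to K_r.
$$
Their homogeneity preserving parts are $\varpi\pi^*\iota$ and
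$\varpi\pi_*\iota$. These are the maps induced on the cohomology of
$d_0$, i.e.\ the inclusion and the projection. All other parts of $u$
and $v$ raise homogeneity.

But each term of $C_r$ has a single homogeneity, except for
$\cB_{c-1}\oplus\cB_c$. There the summand $\cB_c$ from $R_r$ has the
larger homogeneity and the summand $\cB_{c-1}$ from $K_r$ has the
smaller one. So the other parts vanish, $u$ is the inclusion, and $v$
is the projection. This proves (1).

For (3), note that the filtration of $\cD_r$ by homogeneity is induced
by an $S$--invariant filtration. Neither this filtration nor its
associated graded complex depends on the Weyl structure. If $\Pi'$
belongs to a second Weyl structure, then the chain map $\Pi'I$ is
therefore the identity plus a differential operator which raises
homogeneity. The only possible component of that operator maps
$\cB_{c-1}$ to $\cB_c$.
\end{proof}

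Call a degree $t$ \emph{stable} for $R_r$ if $r=0$ or $t\geq c+2$, and
stable for $K_r$ if $r=N-1$ or $t\leq c-2$. This excludes at most the
first two terms of a row and the last two terms of a column. The long
exact sequence associated to (1) gives the following.

\begin{kor*}
In every stable degree $t$, the cohomology of $R_r$, respectively of
$K_r$, is isomorphic to $H^{0,t}_{\bar\partial}(Z,\cW_r)$.
\end{kor*}

\subsection*{Remark}
(1) Step 1 also gives a new proof that $R_r$ and $K_r$ are complexes.

(2) For $N=4$, trivial $\bV$ and $r=1$, the complex $C_1$ is a single
operator $\Om^0\oplus\Om^2_-\to\Om^3$. Here $\Om^2_-$ is one of the two
eigenspaces of the Hodge star. The second component of the operator is
the exterior derivative, and the first one has order three. Its kernel
and cokernel are the groups $H^1(Z,\Om^1_Z)$ and $H^2(Z,\Om^1_Z)$,
compare \cite{ES}.

\section{Ellipticity}\label{4}
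We now compute the cohomology of the symbol sequences of the glued
complexes. The exact sequence of Theorem \ref{3.3} then gives
information on the rows and columns.

\subsection{Symbol sequences}\label{4.1}
We use the Heisenberg order of differential operators, in which vector
fields corresponding to $\g_{-i}$ have order $i$. As we show below, a
component $\Ga(\cB_j)\to\Ga(\cB_{j'})$ of the differential of $C_r$ has
order at most $x_{s_j}-x_{s_{j'}}$, which is the difference of the
homogeneities. We always take the symbol of this order. It lies in
$U(\g_-)\otimes\operatorname{Hom}(\bB_{\{r,s_j\}},\bB_{\{r,s_{j'}\}})$.

Let $G_-$ be the real nilpotent group corresponding to $\g_-$, and let
$\cS$ be the space of smooth vectors of a non--trivial irreducible
unitary representation of $G_-$. Letting the symbols act on $\cS$, we
obtain a short exact sequence of complexes
\begin{equation}\label{symb}
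0\to R_r(\cS)\to C_r(\cS)\to K_r(\cS)\to0.
\end{equation}
A complex satisfies the (graded) \emph{Rockland condition} in degree
$t$ if its symbol sequence is exact in degree $t$ for every $\cS$, see
\cite{DH}. In case (A), each $\cS$ is a character given by a real
covector $\xi\neq0$. The Rockland condition in all degrees then is
ellipticity in the sense of Douglis and Nirenberg. For $R_r$ and $K_r$
this is ordinary ellipticity.

For $\ell\in\bP^1$ let $\fa_\ell\subset\g_-$ be the subalgebra of
elements which stabilize $\ell$. These form a holomorphic bundle
$\fa=\fa_{-1}\oplus\fa_{-2}$ of nilpotent Lie algebras over $\bP^1$. The
fiber of $\fa_{-1}$ is $(\bE/\ell)^*\otimes\bF$. In case (C) the fiber
of $\fa_{-2}$ is $S^2(\bE/\ell)^*$, while $\fa_{-2}=0$ in case (A).
Complex conjugation maps $\fa_\ell$ to $\fa_{j\ell}$. The restriction of
$\cW_r$ to a fiber of $\pi$ is a bundle of $\fa$--modules, and $\fa$
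lowers its homogeneity.

\begin{lem*}
(1) The cohomology of $C_r(\cS)$ is the hypercohomology of the complex
of sheaves $\cO(\La^*\fa^*\otimes\cW_r\otimes\cS)$ on $\bP^1$, with the
Lie algebra differential of $\fa$.

\noindent(2) If $\cS$ is a character, then $C_r(\cS)$ is exact.
\end{lem*}
\begin{proof}
(1) Trivialize $\cG_0$ over an open set $U$. Let $\theta^i$ be the
components of $\theta$ in a homogeneous basis $\eta_i$ of $\g_-$, and
denote the dual vector fields on $U$ by $\eta_i$ as well. Elements of
$\cD_r$ become smooth maps $U\to\cA_{m_r}(\La^*\p_+\otimes\bV)$, and
$$
d_+=\epsilon+d',\qquad\epsilon=\textstyle\sum_i\theta^i\wedge\eta_i,
$$
where $d'$ is $C^\infty(U)$--linear and raises homogeneity. The order of
$\eta_i$ equals the homogeneity of $\theta^i$. The maps $\iota$,
$\varpi$ and $h$ have constant coefficients and preserve homogeneity.
Hence a term in the expansion of $D$ which raises homogeneity by $e$
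has order at most $e$, and its order is smaller if it contains $d'$.

This proves the bound on the orders. It also shows that $C_r(\cS)$ is
the reduction of the $\cS$--valued forms in
$\cA_{m_r}(\La^*\p_+\otimes\bV)$ with respect to $d_0+\epsilon$. Here we
use that continuous operators on smooth forms on $\bP^1$ extend to
forms with values in a Fr\'echet space.

For the flat geometry on $G_-$ with its left invariant Weyl structure
we have $d'=0$. So $d_0+\epsilon$ is the differential of $\cD_r$ for
that geometry, with the $\g_-$--module $C^\infty(G_-)$ replaced by
$\cS$. In particular its square is zero. Part (3) of Lemma \ref{3.1}
still applies, since the bundle maps there are $G_-$--invariant. On
$Z=G_-\times\bP^1$ we have $T^{0,1}Z=T^{0,1}\bP^1\oplus\fa$. So the
summand $\Om^{0,*}(Z,\cW_r)$ turns into
$\Om^{0,*}(\bP^1,\La^*\fa^*\otimes\cW_r\otimes\cS)$, whose differential
is the sum of $\bar\partial$ and the Lie algebra differential. The
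Dolbeault lemma on $\bP^1$ holds for Fr\'echet valued forms by the
Cauchy integral formula, and (1) follows.

(2) The character is $i\xi$ for a real element $\xi\neq0$ of
$\g_{-1}^*$. Since $\fa_\ell+\bar\fa_\ell$ contains $\g_{-1}$, the
restriction of $\xi$ to each $\fa_\ell$ is non--zero. Locally on
$\bP^1$, choose a holomorphic section $\eta$ of $\fa$ with $\xi(\eta)=1$.
It acts on the complex of sheaves as $i$ plus a nilpotent map, hence
invertibly. By Cartan's formula this action is homotopic to zero. So
the complex of sheaves is exact.
\end{proof}

\subsection{Quaternionic structures}\label{4.2}
In case (A) we have $c=r$ and $N-1=n+1$. In degree $t$, the column
$K_r$ contains $\bB_{\{t-1,r\}}$ and the row $R_r$ contains
$\bB_{\{r,t+1\}}$.

\begin{thm*}
Let $M$ be a quaternionic manifold of real dimension $2n\geq8$, or a
half--flat conformal four--manifold ($n=2$). Let $\bV$ be any
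irreducible representation.

\noindent(1) All the complexes $C_0,\dots,C_{n+1}$ are elliptic. In
particular, the edge complexes $R_0$ and $K_{n+1}$ are elliptic.

\noindent(2) Let $1\leq r\leq n$ and $\xi\neq0$. The symbol sequences of
$R_r$ and $K_r$ fail to be exact at precisely the following places:
$$
\begin{array}{c|c|c}
& R_r & K_r\\ \hline
\text{if }r\geq2 & \bB_{\{r,r+1\}} & \bB_{\{r-2,r\}}\\
\text{if }r\leq n-1 & \bB_{\{r,r+2\}} & \bB_{\{r-1,r\}}
\end{array}
$$
The two cohomology groups in each line are isomorphic. In particular,
neither $R_r$ nor $K_r$ is elliptic.

\noindent(3) The complexes $C_r$ are locally exact in all degrees
$t\geq2$. For $r\geq1$, $C_r$ is thus a fine resolution of the first
direct image sheaf $R^1\pi_*\cO(\cW_r)$.

\noindent(4) If $M$ is compact, then $C_r$ has finite dimensional
cohomology and Euler characteristic
$\int_Z\operatorname{ch}(\cW_r)\operatorname{td}(Z)$. The cohomology of
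$R_r$ and $K_r$ is finite dimensional in all stable degrees.
\end{thm*}
\begin{proof}
Part (1) is part (2) of Lemma \ref{4.1}.

(2) Since $C_r(\cS)$ is exact, \eqref{symb} gives isomorphisms
$H^t(K_r(\cS))\cong H^{t+1}(R_r(\cS))$. The left side vanishes unless
$1\leq t\leq r$, and the right side vanishes unless $r-1\leq t\leq n-1$.
This leaves $t=r-1$ if $r\geq2$, and $t=r$ if $r\leq n-1$, which are the
two lines of the table. It remains to show that the symbol
\begin{align*}
\sigma_\xi:\bB_{\{r,r+1\}}\to\bB_{\{r,r+2\}}&\quad\text{is not
injective for }r\geq2,\\
\sigma_\xi:\bB_{\{r-2,r\}}\to\bB_{\{r-1,r\}}&\quad\text{is not
surjective for }r\leq n-1.
\end{align*}
For $r=n$ the first target is zero, and for $r=1$ the second source is
zero. So we may assume that $2\leq r\leq n-1$.

As a linear map $\bF\to\bE$, a real covector $\xi\neq0$ has complex rank
two. Choose a projection of $\bF$ with kernel $\ker\xi$, extend it by
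zero to $\bT=\bE\oplus\bF$, and let $J\in\g_0$ be the tracefree part of
its negative. Then $[J,\xi]=\xi$. A symbol of order $e\geq1$ is
$\g_0$--equivariant and homogeneous of degree $e$ in $\xi$, so
$\sigma_\xi$ raises the eigenvalues of $J$ by $e$.

Let $y_1>\dots>y_n$ be the numbers $x_s$ with $s\neq a,b$, and put
$\nu_i=y_i-\rho_{i+2}$, where $\rho_i$ are the coordinates of $\rho$.
The last $n$ coordinates of the lowest weight of $\bB_{\{a,b\}}$ are
$-\nu_1,\dots,-\nu_n$. Hence the largest eigenvalue of $J$ on
$\bB_{\{a,b\}}$ is $\nu_1+\nu_2$, and the smallest one is
$\nu_{n-1}+\nu_n$.

Passing from $\{r,r+1\}$ to $\{r,r+2\}$ changes only $\nu_{r+1}$, and
$r+1\geq3$. So both modules have the same largest eigenvalue, and
$\sigma_\xi$ annihilates the corresponding eigenspace. Passing from
$\{r-2,r\}$ to $\{r-1,r\}$ changes only $\nu_{r-1}$, and $r-1\leq n-2$.
So both modules have the same smallest eigenvalue, and the
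corresponding eigenspace of the target is not in the image.

(3) By Theorem \ref{3.3} and Dolbeault's theorem, the local cohomology
at $x\in M$ is the direct limit of the groups $H^t(O,\cO(\cW_r))$ over
the open neighborhoods $O$ of $L=\pi^{-1}(x)$. Fix $O$ and two points
$z_\pm\in L$. Then $L\setminus\{z_\pm\}\cong\bC$ is a closed Stein
submanifold of $O\setminus\{z_\pm\}$. By Siu's theorem \cite{Siu} it has
a Stein neighborhood $O_\pm\subset O$. The intersection $O_+\cap O_-$ is
Stein as well. By the Mayer--Vietoris sequence, the neighborhood
$O_+\cup O_-$ of $L$ has no coherent cohomology in degrees $t\geq2$. For
$r\geq1$ the complex $C_r$ starts in degree one, which gives the last
claim.

(4) The complex manifold $Z$ is compact. Apply Theorem \ref{3.3}, its
corollary, and the Riemann--Roch theorem of Atiyah and Singer.
\end{proof}

\subsection{Quaternionic contact structures}\label{4.3}
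In case (C), the group $G_-$ also has infinite dimensional irreducible
representations, and these do contribute cohomology.

\begin{thm*}
Let $M$ be a quaternionic contact manifold of signature $(p,q)$, which
is torsion free if $\dim M=7$. Let $\bV$ be any irreducible
representation and let $0\leq r\leq N-1$.

\noindent(1) The complex $C_r$ satisfies the Rockland condition in
degree $t$ if and only if $t\notin\{2p+1,2q+1\}$.

\noindent(2) If $M$ is compact and $t\notin\{2p+1,2q+1\}$, then
$H^t(C_r)$ is finite dimensional.

\noindent Both statements also hold for $R_r$ and $K_r$ in their stable
degrees, and hence for the edge complexes in all degrees.
\end{thm*}
\begin{proof}
(1) By Lemma \ref{4.1} we may assume that $\cS$ is not a character. Then
$\g_{-2}=S^2\bE^*$ acts by $i\tau$ for a real element $\tau\neq0$ of
$S^2\bE$. The restriction of $\tau$ to $\fa_{-2}$ is a non--zero section
of $\cO(2)$ whose zero set is invariant under the antipodal map. So it
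has two simple zeros $\ell_+$ and $\ell_-=j\ell_+$. In particular, $\tau$
is a non--degenerate quadratic form, and $\tau([\ ,\ ])$ is
non--degenerate on $\g_{-1}$. By the Stone--von Neumann theorem, $\cS$
is the Schwartz space of $\mathbb R^{2p+2q}$.

Let $\mathfrak b_\pm$ be the fibers of $\fa_{-1}$ at $\ell_\pm$. They are
conjugate to each other, they span $\g_{-1}$, and each of them acts on
$\cS$ by commuting operators. The Hermitian form
$i\tau([\eta,\bar\eta'])$ on $\mathfrak b_+\cong\bF$ is non--degenerate
and $Sp(p,q)$--invariant. So its signature is $(2p,2q)$ or $(2q,2p)$.

After interchanging $\ell_\pm$ if necessary, a suitable basis of
$\mathfrak b_+$ therefore acts by $2p$ operators $\partial/\partial
u_i-u_i$ and $2q$ operators $\partial/\partial u_i+u_i$, in distinct
variables. For $\mathfrak b_-$ the two numbers are exchanged. On the
Schwartz space of $\mathbb R$, the operator $d/du-u$ is injective with
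one--dimensional cokernel, and $d/du+u$ is surjective with
one--dimensional kernel. Both have continuous splittings. Hence the
Koszul complex $\La^*\mathfrak b_+^*\otimes\cS$ has one--dimensional
cohomology, concentrated in degree $2p$. The same holds for $\mathfrak
b_-$ in degree $2q$.

We now compute the hypercohomology in Lemma \ref{4.1}. First replace
$\cW_r$ by one of its homogeneous components $\cU$, with the trivial
action of $\fa$. Let $\zeta$ be a local holomorphic frame of
$\fa_{-2}^*$. The dual frame acts on $\cS$ by a function $f$ with simple
zeros at $\ell_\pm$ and no other zeros. For local sections $\varphi,\psi$
of $\cO(\La^*\fa_{-1}^*\otimes\cU\otimes\cS)$, the differential is
$$
d_\fa(\varphi+\zeta\wedge\psi)=(\delta\varphi+d_\fa\zeta\wedge\psi)
+\zeta\wedge(f\varphi-\delta\psi),
$$
where $\delta$ is the Koszul map of $\fa_{-1}$ and
$d_\fa\zeta\in\La^2\fa_{-1}^*$.

Evaluating $\zeta\wedge\psi$ at $\ell_\pm$ is therefore a surjective
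chain map onto a complex of skyscraper sheaves. Its stalks are the
Koszul complexes $\La^*\mathfrak b_\pm^*\otimes\cU_{\ell_\pm}\otimes\cS$
with degrees raised by one. The kernel consists of the elements
$\varphi+\zeta\wedge f\chi$. If such an element is closed, then
$\varphi=\delta\chi$, so the element equals $d_\fa\chi$, and $\chi$ lies
in the kernel. Thus the kernel is an exact complex, and the
hypercohomology consists of $\cU_{\ell_+}$ in degree $2p+1$ and
$\cU_{\ell_-}$ in degree $2q+1$.

The bundle $\cW_r$ has a finite $\fa$--invariant filtration whose
quotients are the bundles $\cU$. Since only odd degrees occur, all
connecting homomorphisms vanish. So the cohomology of $C_r(\cS)$ is
concentrated in the degrees $2p+1$ and $2q+1$, and it is non--zero in
both of them.

(2) We use Kohn's theorem, see \cite[Section 5.4]{FK}. On a compact CR
manifold of hypersurface type with non--degenerate Levi form of
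signature $(a,b)$, the Kohn Laplacian is subelliptic in all degrees
$t\neq a,b$, and the cohomology in these degrees is finite dimensional.
Coefficients in a CR vector bundle are allowed, since they contribute
only lower order terms to the estimate. By Lemma \ref{3.1} this applies
to $Z$ with $(a,b)=(2p+1,2q+1)$, and (2) follows from Theorem \ref{3.3}.

The last statement follows from \eqref{symb} and Corollary \ref{3.3}.
\end{proof}

For $\bV=\g$, the complex $R_0$ is the deformation complex of
\cite{Cdef}. Both exceptional degrees are odd. So for every compact
torsion free quaternionic contact manifold, of any signature, the
second cohomology of the deformation complex is finite dimensional.

\end{document}
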